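\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\ii}{\mathfrak i}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Co}{\mathbb C}
\newcommand{\as}{\mathfrak{as}}
\newcommand{\ope}{\mathfrak{ope}}
\newcommand{\dec}{\mathfrak{dec}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sys}[1]{\langle #1\rangle}
\newcommand{\Part}[1]{\bigskip\centerline{\large #1}}

\title{A short proof of Tamarkin's Bogolyubov--Parasyuk theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{INTRODUCTION}
\medskip

In Tamarkin's formalism \cite{T}, an operator product expansion (OPE) is a
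structure on a $\D_X$-module $M$ of observables. Its singularities are
prescribed by a \emph{system} of functors. The system $\sys\ii$ of the free
boson allows rational singularities, and out of distributions Tamarkin builds
a resolution $\sys\R\to\sys\ii$. His main theorem, the Bogolyubov--Parasyuk
theorem of \cite[\S16]{T}, says that an OPE over $\sys\ii$ on a cofibrant $M$
lifts to an OPE over $\sys\R$, strictly and not only up to homotopy. Our aim
is to give a short proof of it.

The only earlier proof we know is the one in \cite{T}. It chooses the lifted
products one at a time, and each choice needs the surjectivity of a map between
two inverse limits of composite functors. That surjectivity rests on a
Mellin transform over the Fulton--MacPherson compactification, on perfect
filtrations of all the functors involved, and on the vanishing of derived
limits \cite[\S\S10--15]{T}.

We use none of this. The regularized products are given by one formula,
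$$a=(\rho\circ\ope)^\sigma .$$
Here $\rho$ turns rational functions into distributions. It is $\cO$-linear but
not $\D$-linear. The operation $(\cdot)^\sigma$ restores $\D$-linearity; for
a free $M$ it restricts a map to the generators and extends it back. The
associativity required of $a$ then takes one line, because it involves
regularization of the \emph{inner} product only. The same map $\rho$ splits
$\R$ into explicit summands. So we also get a short proof of the other
theorem of \cite{T}, that $\sys\R$ is a resolution.

Let us say what is borrowed. The maps $\rho$ are essentially the
renormalization maps of Nikolov \cite{N1}; see also \cite[Theorem 5.1]{NST}.
Their construction by gluing and extension goes back to Epstein and Glaser
\cite{EG}, and in \cite{N2} they are applied to the coefficients of a Wick
expansion. We prove their existence from scratch, in the algebraic form we need.
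The equations for the brackets, and the way products and brackets are
assembled into an OPE over $\sys\R$, are Tamarkin's; we carry out the checks
that he omits. Similar equations occur in the work of Hollands \cite{Ho} and
Fr\"ob \cite{F} on anomalous Ward identities. Our contribution is to see that
the formula above makes the filtrations and derived limits unnecessary.

From \cite{T} we take the definitions and none of the lemmas. The later
topics of that paper (the pre-symmetric structure, symmetrization, asymptotic
expansions and the real-analytic realization) are not treated here.

\section{Content of the paper}
Part I recalls the objects and states the theorem. Part II proves it, assuming
two lemmas. Part III proves these lemmas, and then shows that $\sys\R$ is a
resolution, which is not needed for the lifting.

\Part{PART I: Systems, OPE, the resolution}

\section{The functors $\ii$, $\I$, $\delta$}

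\subsection{Notations}
Let $Y=\mathbb R^N$ with $N$ even, let $X=\Co^N$, and let $q$ be a positive
definite quadratic form on $Y$. A $\D$-sheaf is a Zariski sheaf of left
$\D$-modules, not necessarily quasi-coherent. For a finite set $S$, let $O_S$
be the ring of polynomials on $X^S$, and put $q_{\alpha\beta}=q(x_\alpha-x_\beta)$.

The letters $p,r,s,t,u,v,w$ denote surjections of finite sets. A surjection is
\emph{proper} if it is not bijective. Factorizations $p=sr$, that is
$S\xrightarrow{r}R\xrightarrow{s}T$, are taken up to isomorphism of $R$. For
such a factorization put
$$Q_{p/r}=\prod_{p(\alpha)=p(\beta),\ r(\alpha)\ne r(\beta)}q_{\alpha\beta},$$
the product being over unordered pairs. A \emph{cut} of $S$ is a surjection $r$
onto a two-element set. For a cut we write $Q_r=Q_{p/r}$, where $p:S\to\pt$.

Choosing a point in each fibre of $p:S\to T$ gives $Y^S=Y^T\times V_p$. The
coordinates $z$ on $V_p$ are the differences between the other points of a
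fibre and the chosen one.

\subsection{Coefficients}
Put $B_p=O_S[1/Q_{p/\Id}]$. Let $\Delta_p^0$ be the space of distributions on
$V_p$ supported at $0$, and put $\Delta_p=O_T\otimes\Delta^0_p$. For
$p:S\to\pt$ we use the index $S$ in place of $p$.

The spaces $C_p=\bigotimes_{\tau\in T}C_{p^{-1}\tau}$ of distributions on $Y^S$
are defined recursively. If $\#S=1$, then $C_S=O_S$. Otherwise $C_S$ consists
of the distributions $F\in O_\pt\otimes\D'(V_S)$ such that, for every cut $r$,
we have $Q_r^kF\in C_r$ for some $k$.

\begin{Claim}\label{coef}
Each $C_p$ is stable under polynomial differential operators. Let $p=sr$.
Every element of $C_p$ is moved into $C_r$ by a power of $Q_{p/r}$, and
$$C_r\subset C_p,\qquad C_s\otimes\Delta_r^0\subset C_p .$$
\end{Claim}
\begin{proof}
We may take $p:S\to\pt$ and use induction on $\#S$. Stability follows from
$Q^{k+1}\partial F=\partial(Q^{k+1}F)-(k+1)(\partial Q)Q^kF$. The second
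assertion follows by cutting off the fibres of $r$ one at a time.

Let $r'$ be a cut, and let $e$ be the common refinement of $r$ and $r'$. Then
$Q_{r/e}$ divides $Q_{r'}$. So a power of $Q_{r'}$ moves any $F\in C_r$ into
$C_e$, which lies in $C_{r'}$ by induction. This gives the first inclusion.

For the second it suffices, by stability, to treat $F\otimes\delta_0$ with
$F\in C_s$ and $\delta_0$ the Dirac mass. If $r'$ separates two points of a
fibre of $r$, then $Q_{r'}$ kills this distribution. Otherwise $r'=tr$, and a
power of $Q_{r'}$ moves it into $C_t\otimes\Delta^0_r$, which lies in $C_{r'}$
by induction.
\end{proof}

Thus each of $K=B_p,\,C_p,\,\Delta_p$ has the form $O_T\otimes K^0$, where $K^0$
is the part invariant under separate translations of the fibres of $p$.

\subsection{Functors}
For a $\D$-sheaf $M$ on $X^T$, let $i_p^\wedge M=M[[z]]$ be its extension to the
formal neighbourhood of $X^T$ in $X^S$. Put
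$$\ii_p(M)=i^\wedge_pM\otimes_\cO B_p,\qquad
\I_p(M)=i^\wedge_pM\otimes_\cO C_p,\qquad
\delta_p(M)=i^\wedge_pM\otimes_\cO \Delta_p .$$
The last functor is the direct image, and $\delta_r\delta_s=\delta_{sr}$. The
sections of these sheaves over an open set $U$ are
\begin{equation}\label{sections}
W[[z]]\otimes_{\Co[z]}K^0,\qquad W=M(U\cap X^T).
\end{equation}
Indeed, this expression is additive, hence exact, in the vector space $W$. So it
satisfies the sheaf condition for finite covers, which suffices on a Noetherian
space. In particular the three functors are exact.

Moreover $W[[z]]$ is flat over the Noetherian ring $\Co[z]$, being a direct
summand of a product of copies of $\Co[[z]]$. Hence $\delta_p\subset\I_p$.

\subsection{Natural maps}
All the following maps are $\D$-linear.

\subsubsection{}
For $p=\bigsqcup p_j$ and $J=\ii,\I,\delta$, multiplication gives
$\mu:\boxtimes_jJ_{p_j}(M_j)\to J_p(\boxtimes_jM_j)$. On composite functors we
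apply $\mu$ letter by letter.

\subsubsection{}
For $p=sr$ we have
$\delta_r\I_s(M)=i_p^\wedge M\otimes_\cO(C_s\otimes\Delta_r^0)$. So
Claim \ref{coef} gives $\phi:\delta_r\I_s\to\I_p$. These maps are associative
and commute with $\mu$.

\subsubsection{}\label{asymp}
The polynomial $Q=Q_{p/r}$ acts invertibly on $\I_r\ii_s(M)$, because its
restriction to $X^R$ acts invertibly on $\ii_s(M)$. The inclusion
$i_s^\wedge M\subset\ii_s(M)$ induces
$$\iota:\ i_p^\wedge M\otimes_\cO C_r=\I_r(i_s^\wedge M)\longrightarrow\I_r\ii_s(M),$$
and $\iota$ is injective since $\I_r$ is exact. As $C_p[1/Q]=C_r[1/Q]$, there is
a unique $\cO$-linear map
$$\as:\I_p\to\I_r\ii_s$$
which equals $\iota$ on $i_p^\wedge M\otimes_\cO C_r$. For $r=\Id$ it is a map
$\I_p\to\ii_p$. The map $\as:\ii_p\to\ii_r\ii_s$ is defined in the same way.

An identity between $\cO$-linear maps into these targets may be checked after
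multiplying a section by a high power of $Q$. This shows that $\as$ is
co-associative, and it gives the following rule.

\begin{Claim}\label{rule}
Let $p=sr=vu$. The composition $\delta_u\I_v\to\I_p\to\I_r\ii_s$ vanishes unless
$r=tu$ for some $t$. In that case it equals
$\delta_u\I_v\to\delta_u\I_t\ii_s\to\I_r\ii_s$.
\end{Claim}
\begin{proof}
If there is no such $t$, then $Q_{p/r}$ vanishes on the diagonal defined by $u$.
It is therefore locally nilpotent on the source, while it is invertible on the
target. If $r=tu$, a power of $Q_{p/r}$ moves any element of
$C_v\otimes\Delta_u^0$ into $C_t\otimes\Delta^0_u$. On sections with such
coefficients both maps equal $\iota$.
\end{proof}

\subsection{Definition of OPE}
A \emph{system} is a family of functors $J_p$, with $J_\Id=\Id$, together with
compatible associative maps $\mu$ and co-associative maps $\as:J_{sr}\to J_rJ_s$.
The functors $\ii_p$ form a system $\sys\ii$.

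Let $M$ be a dg $\D_X$-sheaf. For $\D$-linear maps
$f:M^{\boxtimes S}\to J(M^{\boxtimes R})$ and
$g:M^{\boxtimes R}\to J'(M^{\boxtimes T})$ put $f*g=J(g)\circ f$. Naturality of
$\mu$ gives, with the Koszul sign rule,
\begin{equation}\label{interchange}
\mu\circ\boxtimes_j(f_j*g_j)=(\mu\circ\boxtimes_jf_j)*(\mu\circ\boxtimes_jg_j).
\end{equation}
A family $f_p:M^{\boxtimes S}\to J_p(M^{\boxtimes T})$ is \emph{multiplicative}
if it is equivariant under bijections, $f_\Id=\Id$, and
$f_{\sqcup p_j}=\mu\circ\boxtimes_jf_{p_j}$. An \emph{OPE structure} over
$\sys J$ is a multiplicative family of $\D$-linear chain maps $\ope_p$ such that
$$\as\circ\ope_{sr}=\ope_r*\ope_s .$$

\section{The system $\sys\R$}
We recall the construction of \cite[\S15]{T}.

\subsection{The functors $\cP_p$}
A \emph{zebra} of $p$ is a composite functor $\zeta=J_1\cdots J_m$, where each
$J_k$ is $\I_{p_k}$ or $\ii_{p_k}$, each $p_k$ is proper, and $p=p_m\cdots p_1$.
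A \emph{move} applies to one letter one of the maps
$$\I_{sr}\to\I_r\ii_s,\qquad \I_s\to\ii_s,\qquad\ii_{sr}\to\ii_r\ii_s .$$
The functor $\cP_p\subset\bigoplus_\zeta\zeta$ consists of the families
compatible with all moves; this is the inverse limit of \cite{T}. Since all
our functors are exact, maps into composites of the $\cP$'s and $\delta$'s can
be described by components. There are three such maps.

1) The map $\dec:\cP_{sr}\to\cP_r\cP_s$. Its $(\zeta',\zeta'')$-component is the
projection to $\zeta'\zeta''$.

2) The map $\mu:\boxtimes_j\cP_{p_j}(M_j)\to\cP_p(\boxtimes_jM_j)$. For its
$\zeta$-component, restrict $\zeta$ to each $p_j$ and drop the letters that
become bijective. Then project to these zebras and apply $\mu$ letter by letter.

3) For proper $v$, the map $\kappa:\cP_u\delta_v\cP_w\to\cP_{wvu}$. Its
$\zeta$-component is zero unless $\zeta=\zeta'\,\I_{tv}\,\zeta''$ with $\zeta'$ a
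zebra of $u$; here $t$ may be bijective. In that case the component is
$$\cP_u\delta_v\cP_w\to\zeta'\,\delta_v\,\I_t\,\zeta''\xrightarrow{\ \phi\ }\zeta .$$
These components are compatible with the moves by Claim \ref{rule}.

\subsection{The complexes $\R_p$}\label{defR}
Put
$$\R_p^{-n}=\bigoplus\ \cP_{u_0}\delta_{v_1}\cP_{u_1}\cdots\delta_{v_n}\cP_{u_n},$$
summed over the factorizations $p=u_nv_n\cdots v_1u_0$ with all $v_k$ proper.
Let $\kappa_k$ apply $\kappa$ around $\delta_{v_k}$. Let $m_k$ be the
identification $\delta_{v_k}\delta_{v_{k+1}}=\delta_{v_{k+1}v_k}$ if $u_k$ is
bijective, and zero otherwise. The differential is
$$d=\sum_{k=1}^n(-1)^{k-1}\kappa_k+\sum_{k=1}^{n-1}(-1)^{k-1}m_k .$$
Each letter $\delta$ counts with degree $-1$. Thus on a dg sheaf the total
differential is $d+(-1)^nd_M$.

The map $\as:\R_{sr}\to\R_r\R_s$ applies $\dec$ to the letter $\cP_{u_k}$ whose
span, endpoints included, contains the intermediate set $R$. It is zero on
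summands with no such letter.

The map $\mu$, for $p=\bigsqcup p_j$, has a nonzero component in a summand $E$
of $\R_p$ only if each $v_k$ is proper on exactly one of the pieces $j$. In that
case restrict $E$ to $p_j$, delete the bijective $\delta$'s, and merge the
neighbouring $\cP$'s. This gives a summand $E_j$ of $\R_{p_j}$. The component
is defined on $\boxtimes_jE_j$: it undoes the merging by $\dec$ and applies $\mu$
letter by letter, with the Koszul sign of the shuffle of the $\delta$'s.

These formulas define the system $\sys\R$. The augmentation
$\R_p\to\ii_p$ is the projection $\R_p^0=\cP_p\to\ii_p$.

\subsection{The theorem}
\begin{Theorem}\label{main}
Let $M$ be a dg $\D_X$-sheaf. Suppose that the action
$\D_X\otimes_{\cO_X}M\to M$ has a $\D_X$-linear section $\sigma$ of degree zero,
which need not commute with the differential. Then every OPE structure on $M$
over $\sys\ii$ lifts to an OPE structure over $\sys\R$.
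\end{Theorem}

The hypothesis says that, as a graded sheaf, $M$ is a direct summand of an
induced sheaf $\D_X\otimes_{\cO_X}L$. Cofibrant objects have this property. It
holds for complexes of free or projective modules, for cell complexes built
from the sheaves $\D_U$ extended by zero, and for retracts of these. So
Theorem \ref{main} contains the theorem of \cite{T}.

\Part{PART II: The proof without technicalities}

\section{Two lemmas}
\begin{Lemma}\label{reg}
There are $O_S$-linear maps $\rho_S:B_S\to C_S$, commuting with bijections and
translations and equal to the identity for $\#S=1$, with the following property.
Put $\rho_p=\bigotimes_\tau\rho_{p^{-1}\tau}$. Then for $p=sr$ and $f\in B_p$,
\begin{equation}\label{fact}
\rho_p(Q_{p/r}^kf)=\rho_r(Q_{p/r}^kf)\qquad\text{for all large }k .
\end{equation}
\end{Lemma}

\begin{Lemma}\label{ker}
Let $\#S\ge2$ and $p:S\to\pt$. If a section of $\I_p(M)$ is killed by
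$\as:\I_p\to\I_r\ii_s$ for every cut $r$, then it lies in $\delta_p(M)$.
\end{Lemma}

The maps $\rho_p$ induce $\cO$-linear natural transformations
$\rho_p:\ii_p\to\I_p$ which commute with $\mu$. By \eqref{fact} and \ref{asymp},
\begin{equation}\label{asrho}
\as\circ\rho_p=\rho_r\circ\as:\ \ii_p\to\I_r\ii_s .
\end{equation}

\section{Proof of the Bogolyubov--Parasyuk theorem}
Write $\partial f=d_Mf-(-1)^{|f|}fd_M$. Then
$\partial(f*g)=f*\partial g+(-1)^{|g|}\partial f*g$.

\subsection{Step 1: the regularized products}
Let $f$ be an $\cO$-linear map from $M^{\boxtimes S}$ to a $\D$-sheaf. Extend it
$\D$-linearly to $\D\otimes_\cO M^{\boxtimes S}=(\D_X\otimes_\cO M)^{\boxtimes S}$,
compose with $\sigma^{\boxtimes S}$, and call the result $f^\sigma$. This map is
$\D$-linear. The operation commutes with $\boxtimes$ and with permutations. If
$g$ is $\D$-linear, then $g^\sigma=g$ and $(g\circ f)^\sigma=g\circ f^\sigma$.

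Define
$$a_p=(\rho_p\circ\ope_p)^\sigma:\ M^{\boxtimes S}\to\I_p(M^{\boxtimes T}).$$
This is a multiplicative family of degree zero. For $p=sr$, equation
\eqref{asrho}, the OPE axiom and naturality of $\rho_r$ give
$$\as\circ\rho_p\circ\ope_p=\rho_r\circ\ii_r(\ope_s)\circ\ope_r
=\I_r(\ope_s)\circ\rho_r\circ\ope_r .$$
Applying $(\cdot)^\sigma$, we obtain
\begin{equation}\label{C1}
\as\circ a_p=a_r*\ope_s .
\end{equation}
The case $r=\Id$ says that $a_p$ lifts $\ope_p$.

\subsection{Step 2: the brackets}
The maps $a_p$ need not commute with $d_M$. For two points, $\partial a_S$ takes
values in $\delta_S(M)$, and its negative is the Batalin--Vilkovisky bracket. The
general case is as follows.

Suppose we have $\D$-linear maps $c_S:M^{\boxtimes S}\to\delta_S(M)$ of degree
$1$ for $\#S\ge2$. If $p$ has exactly one fibre $S'$ with more than one element,
put $c_p=\mu\circ(c_{S'}\boxtimes\Id)$. For all other $p$ put $c_p=0$.

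\begin{Claim}
There is a unique equivariant family $c_S$ such that, for all $p$,
\begin{equation}\label{C3}
\partial a_p+\sum_{p=sr}\phi\circ(c_r*a_s)=0 .
\end{equation}
It satisfies
\begin{equation}\label{C2}
\partial c_p=\sum_{p=sr}c_r*c_s .
\end{equation}
\end{Claim}
\begin{proof}
By the Leibniz rule and \eqref{interchange}, equation \eqref{C3} holds for $p$ once
it holds for each fibre of $p$. So let $p:S\to\pt$ with $\#S\ge2$, and assume
\eqref{C3} for all surjections whose fibres are smaller than $S$. The equation for
$p$ reads $c_S=-h$, where
$$h=\partial a_p+\sum_{p=vu,\ v\text{ proper}}\phi\circ(c_u*a_v)$$
is already known. We must show that $h$ takes values in $\delta_S(M)$.

Let $p=sr$ with $r$ a cut. By Claim \ref{rule}, only the terms with $r=tu$
contribute to $\as\circ h$. By \eqref{C1} and $\partial\,\ope_s=0$,
$$\as\circ h=\Big(\partial a_r+\sum_{r=tu}\phi\circ(c_u*a_t)\Big)*\ope_s .$$
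This vanishes by the induction assumption, so Lemma \ref{ker} applies.
Equivariance follows from uniqueness.

Now put $b_r=\partial c_r-\sum_{r=tu}c_u*c_t$. Apply $\partial$ to \eqref{C3} and
substitute \eqref{C3} for each $\partial a_s$. Since $\phi$ is associative, we get
$\sum_{p=sr}\phi\circ(b_r*a_s)=0$. By induction on $\#S-\#T$, the terms with
proper $s$ vanish. The remaining term is $b_p$, as $\delta_p\subset\I_p$. Hence
$b_p=0$.
\end{proof}

\subsection{Step 3: maps into $\cP_p$}
For a zebra $\zeta=J_1\cdots J_m$ put $A_\zeta=f_1*\cdots*f_m$, where $f_k=a_{p_k}$
if $J_k=\I_{p_k}$, and $f_k=\ope_{p_k}$ if $J_k=\ii_{p_k}$. By \eqref{C1} and the OPE
axiom, these maps are compatible with the moves. They therefore define
$A_p:M^{\boxtimes S}\to\cP_p(M^{\boxtimes T})$.

The family $A_p$ is multiplicative by \eqref{interchange}, and
\begin{equation}\label{A}
\dec\circ A_{sr}=A_r*A_s,\qquad
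\partial A_p=-\sum_{p=wvu}\kappa\circ(A_u*c_v*A_w).
\end{equation}
The first identity is the definition of $A$. For the second, compute
$\partial A_\zeta$ by the Leibniz rule and \eqref{C3}. There is one term for each
way of writing $\zeta=\zeta'\,\I_{tv}\,\zeta''$ with $v$ proper, namely
$-\phi\circ(A_{\zeta'}*c_v*a_t*A_{\zeta''})$. By the definition of $\kappa$, these
are the terms of the $\zeta$-component of the right hand side.

\subsection{Step 4: maps into $\R_p$}
Let $\omega_p=\sum_n\omega_p^n$, where the component of $\omega_p^n$ in the summand
$\cP_{u_0}\delta_{v_1}\cdots\delta_{v_n}\cP_{u_n}$ is
$$A_{u_0}*c_{v_1}*A_{u_1}*\cdots*c_{v_n}*A_{u_n}.$$
This is an equivariant $\D$-linear map of total degree zero. Its image in $\ii_p$
is $\ope_p$. It remains to check three axioms.

\subsubsection{Differential}
Apply $\partial$ to $\omega^n_p$. By \eqref{A}, the $k$-th factor $A$ contributes
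$(-1)^{n-k}\kappa_k\omega_p^{n+1}$, for $1\le k\le n+1$. By \eqref{C2}, the $k$-th
factor $c$ contributes $(-1)^{n-k}m_k\omega_p^{n+1}$, for $1\le k\le n$. Hence
$$d\,\omega_p^{n+1}+(-1)^n\partial\omega_p^n=0,$$
which says that $\omega_p$ is a chain map.

\subsubsection{Decomposition}
Each summand of $\R_r\R_s$ comes from exactly one summand of $\R_{sr}$, obtained
by merging the two adjacent letters $\cP$. So the first identity in \eqref{A}
gives $\as\circ\omega_{sr}=\omega_r*\omega_s$.

\subsubsection{Multiplicativity}
Let $p=\bigsqcup p_j$, and let $E$ be a summand of $\R_p$. If some $v_k$ is proper on
two of the pieces, then $c_{v_k}=0$. In this case the $E$-components of $\omega_p$
and of $\mu\circ\boxtimes_j\omega_{p_j}$ both vanish.

Otherwise each $c_{v_k}$ is the product of a map $c$ on one piece and of
identities on the others. By \eqref{A}, undoing the merging turns the
$E_j$-component of $\omega_{p_j}$ into the $*$-product of the $j$-th factors of
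$A_{u_0},c_{v_1},\dots,A_{u_n}$. Now \eqref{interchange} shows that the two
$E$-components agree. No sign remains, because $c$ has degree zero when the
letter $\delta$ is given degree $-1$.

Thus $\omega$ is an OPE structure over $\sys\R$ lifting $\ope$. This proves
Theorem \ref{main}. \qed

\Part{PART III: Technicalities}

\section{Proofs of the two lemmas}
Let $\#S\ge2$, $V=Y^S/Y$ and $H=\D'(V)$. Let $H_0=\Delta^0_S\subset H$ consist of the
distributions supported at $0$. The $Q_r$, for cuts $r$, are nonnegative
homogeneous polynomials on $V$. Their only common zero is $0$: if the points of a
configuration do not all coincide, separate those at one position from the rest.
Therefore
\begin{equation}\label{torsion}
H_0=\{F\in H:\ F\text{ is killed by a power of every }Q_r\}.
\end{equation}

\subsection{Proof of Lemma \ref{ker}}
Let $x$ be the section and $r$ a cut. For large $k$, the section $Q_r^kx$ is the
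image of a section $y$ of $i_p^\wedge M\otimes_\cO C_r$. Then
$\iota(y)=Q_r^k\,\as(x)=0$. Since $\iota$ is injective, $Q_r^kx=0$.

By flatness, the common kernel of the $Q_r^k$ on $W[[z]]\otimes_{\Co[z]}C_S^0$ is
$W[[z]]$ tensored with their common kernel on $C_S^0$. The latter lies in $H_0$ by
\eqref{torsion}. Hence $x\in\delta_p(M)$. \qed

\subsection{Gluing}
\begin{Claim}\label{glue}
Let $k\ge1$, and let $F_r\in H$, indexed by the cuts, satisfy
$Q_{r'}^kF_r=Q_r^kF_{r'}$. Then there is $F\in H$ with $Q_r^kF-F_r\in H_0$ for all $r$.
\end{Claim}
\begin{proof}
Put $P=\sum_rQ_r^k$ and $G=\sum_rF_r$, so that $PF_r=Q_r^kG$. Since $P>0$ away
from $0$, the quotient $G/P$ is a distribution on $V\setminus0$, and there
$Q_r^k\,G/P=F_r$. It suffices to extend $G/P$ to $V$.

On the unit ball $P\ge\mathrm{const}\cdot|z|^m$ for some $m$, so each derivative of
$1/P$ is bounded by a negative power of $|z|$. Also $G$ has finite order on the
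closed ball. A test function $\psi$ supported in the punctured ball vanishes to
infinite order at $0$. Taylor's formula therefore gives
$$|\langle G,\psi/P\rangle|\le\mathrm{const}\cdot\|\psi\|_{C^l},$$
with $l$ and the constant independent of $\psi$. By the Hahn--Banach theorem,
$G/P$ extends across $0$.
\end{proof}

\subsection{Proof of Lemma \ref{reg}}
We use induction on $\#S$. Let $f\in B_S^0$. For a cut $r$ and large $k$ we have
$Q_r^kf\in B_r$. Put $F_r=\rho_r(Q_r^kf)$. This distribution is translation
invariant, so $F_r\in H$.

Let $e$ be the common refinement of two cuts $r,r'$. Since $Q_{r/e}$ divides
$Q_{r'}$, the induction assumption gives, for large $k$,
$$Q_{r'}^kF_r=\rho_e(Q_r^kQ_{r'}^kf)=Q_r^kF_{r'} .$$
By Claim \ref{glue}, there is $F\in H$ such that
\begin{equation}\label{char}
Q_r^lF=\rho_r(Q_r^lf)\qquad\text{for all cuts $r$ and all large }l .
\end{equation}
By \eqref{torsion}, this condition determines $F$ exactly up to $H_0$. So
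$f\mapsto F$ is a map $\theta:B_S^0\to H/H_0$. By uniqueness, $\theta$ is
$\Co[V]$-linear and commutes with the permutations of $S$.

We now use a standard fact \cite[Lemma III.3.2]{Ha}. In an injective module over a
Noetherian ring, the elements killed by a power of a given ideal form an
injective module. Apply it to the injective module
$\operatorname{Hom}_\Co(\Co[V],\Co)$ and the ideal of the origin. It shows that
$H_0$ is injective over $\Co[V]$. Hence $H\to H/H_0$ has a $\Co[V]$-linear section.
After averaging over the permutations of $S$, this section is equivariant.

Compose it with $\theta$ and extend $O_S$-linearly to
$B_S=O_S\otimes_{\Co[V]}B_S^0$. This defines $\rho_S$, which we transport to all sets
of the same size by bijections. It commutes with translations. By \eqref{char}, it
takes values in $C_S$ and satisfies \eqref{fact} for cuts. Any other $r$ with at
least two fibres refines a cut, so \eqref{fact} holds for it by induction. The
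case of a general $p$ follows by taking tensor products. \qed

\section{The system $\sys\R$ is a resolution}
\begin{Theorem}\label{res}
For every $\D$-sheaf $M$, the map $\R_p(M)\to\ii_p(M)$ is a quasi-isomorphism.
\end{Theorem}

Order $S$ totally, and always choose the least point of a fibre. Then, by
\eqref{sections}, the functors $\ii,\I,\delta$ and the maps $\as,\phi,\rho$ are given
by formulas in a vector space $W$, natural for all linear maps. In particular we
may apply these functors to $\rho$. We argue on sections.

\subsection{Splitting of $\I_p$}
\begin{Claim}\label{split}
The maps $\phi\circ\delta_r(\rho_s)$ give an isomorphism
$\bigoplus_{p=sr}\delta_r\ii_s\cong\I_p$.
\end{Claim}
\begin{proof}
It suffices to show that
$\Phi=\sum\rho_s\otimes\Id:\bigoplus B_s\otimes\Delta_r^0\to C_p$ is bijective. Say
that $F\in C_p$ \emph{survives at} $r$ if no power of $Q_{p/r}$ kills it. It then
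survives at all coarsenings of $r$. A nonzero $F$ survives at $p$.

Let $0\ne b\in B_s\otimes\Delta^0_r$. The polynomial $Q=Q_{p/r}$ is invertible on this
module. For large $l$ we have $Q^lb\in\Delta_r$, and $\Phi(Q^lb)=Q^lb$ by
\eqref{fact}. So $\Phi(b)$ survives at $r$. If $r'$ is not a coarsening of $r$, then
$Q_{p/r'}$ is nilpotent on $b$. Thus $\Phi(b)$ survives exactly at $r$ and its
coarsenings. Injectivity follows by looking at a finest $r$ with a nonzero component.

For surjectivity, take $F\ne0$ and a finest $r$ at which $F$ survives. For large $k$,
the distribution $G=Q^kF$ lies in $C_r$ and is killed by a power of $Q_{r/r'}$ for
every $r'$ strictly finer than $r$. So $G$ is supported on $Y^R$, and hence
$G\in\Delta_r$. Put $b=Q^{-k}G\in B_s\otimes\Delta_r^0$. Then $F-\Phi(b)$ survives only
where $F$ does, and not at $r$. We conclude by induction on the number of
factorizations at which $F$ survives.
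\end{proof}

In these terms, $\phi$ is the identification $\delta_u\delta_t\ii_s=\delta_{tu}\ii_s$ on
each summand. By Claim \ref{rule} and \eqref{asrho}, the map $\as:\I_p\to\I_r\ii_s$
kills the summand $\delta_u\ii_v$ unless $r=tu$. In that case it is
$\delta_u(\as):\delta_u\ii_v\to\delta_u\ii_t\ii_s$.

\subsection{Splitting of $\cP_p$}
A \emph{monomial} of $p$ is a composite of letters $\delta_u$ and $\ii_v$, indexed by
proper surjections whose composition is $p$. It is \emph{reduced} if no two letters
$\ii$ are adjacent. By Claim \ref{split}, each zebra is a direct sum of monomials.
So an element of $\bigoplus\zeta$ has coordinates $x_{\zeta,\nu}$, where $\nu$ is a
monomial occurring in $\zeta$. Let $\zeta(\nu)$ be the zebra obtained from $\nu$ by
replacing each $\delta$ with $\I$.

\begin{Claim}
The coordinates $x_{\zeta(\nu),\nu}$, for reduced $\nu$, identify $\cP_p$ with the direct
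sum of the reduced monomials.
\end{Claim}
\begin{proof}
Under a move, each summand of the target receives exactly one summand of the
source. It does so either by the identity or by $\as$ applied to one letter $\ii$.

Moves $\I_{vu}\to\I_u\ii_v$ and $\I_v\to\ii_v$ carry any pair $(\zeta,\nu)$ to
$(\zeta(\nu),\nu)$ by identities. So the equations of the first kind say that
$x_{\zeta,\nu}=x_\nu$ does not depend on $\zeta$. The equations of the second kind then
say that $x_\nu=\as(x_{\nu'})$ whenever $\nu'$ is obtained from $\nu$ by merging two
adjacent letters $\ii$. Since $\as$ is co-associative, these equations have exactly one
solution with given reduced coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Write $\bar\delta$ for the letters $\delta_{v_k}$ of degree $-1$ in \ref{defR}. By the
last Claim, $\R_p$ is the direct sum of the words in $\ii,\delta,\bar\delta$ with no two
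adjacent letters $\ii$.

We read off $\kappa$ at the coordinates $(\zeta(\nu),\nu)$. It replaces $\bar\delta_v$ by
$\delta_v$. If the next letter is $\delta_t$, there is one further term, which replaces
$\bar\delta_v\delta_t$ by $\delta_{tv}$. This further term, like the maps $m_k$, lowers the
number of letters.

Filter $\R_p$ by the number of letters. The associated graded differential removes one
bar, with the Koszul sign. Fix a reduced monomial $\nu$ with $m$ letters $\delta$. The
words obtained from $\nu$ by adding bars form the complex
$\nu\otimes(\Co\xrightarrow{\Id}\Co)^{\otimes m}$, which is acyclic for $m>0$. The only
reduced monomial with $m=0$ is $\ii_p$, and the augmentation is the projection onto it.
The filtration is finite, so the kernel of the augmentation is acyclic. \qed

\begin{thebibliography}{NST}
\bibitem[EG]{EG} H.~Epstein, V.~Glaser, \emph{The role of locality in perturbation
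theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973), 211--295.
\bibitem[F]{F} M.~B.~Fr\"ob, \emph{Anomalies in time-ordered products and applications
to the BV--BRST formulation of quantum gauge theories}, arXiv:1803.10235.
\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem[Ho]{Ho} S.~Hollands, \emph{Renormalized quantum Yang--Mills fields in curved
spacetime}, arXiv:0705.3340.
\bibitem[N1]{N1} N.~M.~Nikolov, \emph{Anomalies in quantum field theory and cohomologies
of configuration spaces}, arXiv:0903.0187.
\bibitem[N2]{N2} N.~M.~Nikolov, \emph{Talk on anomalies in quantum field theory and
cohomologies of configuration spaces}, arXiv:0907.3735.
\bibitem[NST]{NST} N.~M.~Nikolov, R.~Stora, I.~Todorov, \emph{Renormalization of massless
Feynman amplitudes in configuration space}, arXiv:1307.6854.
\bibitem[T]{T} D.~Tamarkin, \emph{A formalism for the renormalization procedure},
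Confluentes Math. \textbf{4} (2012), no.~1, 1240002; arXiv:math/0312219. Section numbers
refer to the arXiv version.
\end{thebibliography}
\end{document}
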